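# Bacterial colonies with doubly degenerate diffusivity: linear versus diffusion-limited spreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a compactly supported colony spreads in $\mathbb R^d$ under the bacterial growth model
$$n_t=D\Delta n-nb,\qquad b_t=\nabla\cdot(nb\nabla b)+nb,$$
and prove that two regimes occur. If $D$ is zero or small, the colony advances linearly in time and fills most of the region it invades. If $D$ is large, its density is of order $\sqrt D$, and it covers only a fraction $O(D^{-1/2})$ of any ball of radius at least $\sqrt{Dt}$. One-dimensional and radial colonies then have radius of exact order $\sqrt t$, although the system has wavefronts. These regimes were recently predicted by Brezin, Shaffer and Korolev from simulations and formal arguments. For every $D>0$ we also prove that $b$ is bounded uniformly in time.

**Mathematics Subject Classifications:** 35K57, 35K65, 35B40, 92C17.

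**Keywords:** degenerate diffusion, coupled reaction-diffusion equations, spreading rate, diffusion-limited growth, free boundary.

## 1 Introduction

This paper concerns the large-time behavior of the system
$$n_t=D\Delta n-nb,\qquad b_t=\nabla\cdot(nb\nabla b)+nb,\qquad x\in\mathbb R^d,\ t>0,\tag{1.1}$$
where $d\ge1$ and $D\ge0$. Kawasaki et al. [6] proposed it for colonies of *Bacillus subtilis* on agar, with $n$ the nutrient concentration and $b$ the bacterial density. The only parameter left after scaling is $D=D_n/(D_bn_0^2)$. Here $D_n$ is the nutrient diffusivity, $D_b$ the bacterial motility and $n_0$ the initial nutrient level. The model was designed to explain why colonies are compact disks on soft, rich media (small $D$) and are branched on poor ones (large $D$).

Propagation in (1.1) has mainly been studied through traveling waves. For $D=0$, Satnoianu et al. [12] gave evidence of a sharp wave at a critical speed. Muñoz-Hernández, Sovrano and Taddei [10] proved, for a class of systems containing this one, that the wave speeds form a closed half-line and that only the slowest wave is sharp. Malaguti and Sovrano [9] constructed wavefronts for every $D>0$. Their explicit lower bound for the speed is positive only when $D<1/15$ in the present scaling. These results do not say whether a colony grown from a localized inoculum moves at a positive speed. For scalar equations this follows by comparison with the waves, but (1.1) has no comparison principle.

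Brezin, Shaffer and Korolev [3] recently argued that the answer depends on $D$. In their one-dimensional and radial simulations, the radius grows like $t$ for $D$ below a value close to $1$, and like $\sqrt t$ above it. In the second regime their approximations give a density of about $\sqrt D$ and, for $d=1$ and large $D$, a radius that is independent of $D$. The rigorous theory of the evolution problem, on the other hand, deals with bounded domains, where the nutrient is eventually exhausted. It provides existence, uniqueness and stabilization [14, 15, 16]. We know of no earlier result on spreading rates for (1.1), even for $D=0$ and $d=1$.

We prove that both regimes occur in every dimension, and we confirm the predicted orders of the density and of the one-dimensional radius. Without any symmetry assumption, we also show that for large $D$ a colony can spread faster than $\sqrt t$ only by leaving most of the space empty.

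### 1.1 Colonies: assumptions and statement of main results

We impose the initial conditions
$$n(\cdot,0)=1,\qquad b(\cdot,0)=b_0,\tag{1.2}$$
and assume throughout that:

$(A)$ $b_0\colon\mathbb R^d\to[0,1]$ is Lipschitz continuous, not identically zero, and supported in a ball $B_{R_0}$.

**Definition 1.1** (Solution). A solution of (1.1)–(1.2) is a couple $(n,b)$ of nonnegative functions, continuous and bounded on $\mathbb R^d\times[0,T]$ for every $T$, such that

1. $n(t)=1-\int_0^te^{(t-s)D\Delta}(nb)(s)\,ds$ for all $t\ge0$;
2. $b(0)=b_0$, $\nabla b\in L^2_{loc}(\mathbb R^d\times[0,\infty))$, and the second equation of (1.1) holds in the sense of distributions.

**Definition 1.2** (Colony and radius). The colony $\Omega(t)$ is the closure of $\{x: b(x,s)>0\text{ for some }s\le t\}$. Its radius is $R(t):=\sup\{|x|:x\in\Omega(t)\}$.

**Theorem 1.1.** *Assume $(A)$. For every $D\ge0$, problem (1.1)–(1.2) has a solution, which can be taken radial if $b_0$ is radial. Every solution satisfies $\limsup_{t\to\infty}R(t)/t<\infty$ and has the following properties, where $c,C,L,D_+$ are positive constants depending only on $d$.*

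*(i) For each $\varepsilon\in(0,1)$ there is $D_\varepsilon>0$, depending only on $d$ and $\varepsilon$, with the following property. If $0\le D\le D_\varepsilon$, there is $\gamma>0$ such that, for all large $t$,*
$$|\{b(\cdot,t)>0\}\cap B_1(z)|\ge(1-\varepsilon)|B_1|\qquad\text{whenever }|z|\le\gamma t .$$

*(ii) Let $D\ge1$. Then $b\le C\sqrt D$. For every $x\in\Omega(t)$ outside a fixed ball, the mean of $b(\cdot,t)$ over $B_{LD^{1/4}}(x)$ is at least $c\sqrt D$. Moreover, for all large $t$,*
$$|\Omega(t)\cap B_r(z)|\le\frac{C}{\sqrt D}\,|B_r|\qquad\text{for all }z\in\mathbb R^d,\ r\ge\sqrt{Dt}.\tag{1.3}$$

*(iii) Let $D\ge D_+$. If $d=1$, or if the solution is radial, then*
$$0<\liminf_{t\to\infty}\frac{R(t)}{\sqrt t}\le\limsup_{t\to\infty}\frac{R(t)}{\sqrt t}<\infty .$$
*For $d=1$ both limits lie in $[c,C]$.*

Thus the prototype of the systems in [10] always spreads linearly, and this persists under weak nutrient diffusion. For $D\ge D_+$, none of the wavefronts of [9] describes a one-dimensional colony.

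The theorem does not show that a single critical value of $D$ separates the regimes, and it does not identify the speed in (i). Nor does it decide whether, for large $D$, some non-radial colony does spread faster than $\sqrt t$.

### 1.2 Organization of the paper

Section 2 contains the existence proof and some local estimates. These are stated in terms of a time scale defined by the nutrient. A related global change of time, based on a Harnack inequality, is used on bounded domains in [14, 16].

Section 3 proves that $b\le C(\sqrt D+1/D)$. The supply of nutrient is infinite, and uniform bounds in that situation are delicate even for linear diffusion; see [7].

Section 4 shows that, for $D\ge1$, the colony cannot advance without reaching a density of order $\sqrt D$. Parts (ii) and (iii) then follow from the balance of mass.

Section 5 proves part (i). We show that the colony stays in contact with fresh nutrient, which makes a weighted functional grow exponentially.

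## 2 Preliminary results

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d$, and space integrals are over $\mathbb R^d$. Differential inequalities in time are meant in integrated form. We write $u:=1-n$.

**Proposition 2.1.** *Problem (1.1)–(1.2) has a solution, which is radial if $b_0$ is.*

*Proof.* Let $\theta_j$ be a smooth probability kernel, radial in $x$ and supported in $\{|x|<1/j,\ 1/j<t<2/j\}$. Put $n_j=1$ for $t\le0$ and $a_j=\theta_j*n_j$. On successive time intervals of length $1/j$, solve
$$\partial_tb_j=\nabla\cdot(a_jb_j\nabla b_j)+a_jb_j,\qquad \partial_tn_j=D\Delta n_j-n_jb_j,$$
where $b_j(0)$ is $1/j$ plus the convolution of $b_0$ with a radial mollifier of width $1/j$. The maximum principle gives $1/j\le b_j\le2e^t$ and $\exp(-2e^t)\le n_j\le1$. Hence these problems are classically solvable [8, Ch. V].

On each $[0,T]$, the $a_j$ lie between two positive constants independent of $j$. Bounded solutions of porous medium equations with such coefficients and Lipschitz initial data satisfy uniform Hölder estimates up to $t=0$ [11]. A subsequence of $(b_j)$ therefore converges locally uniformly. So do $(n_j)$ and $(a_j)$, because $|n_j-n_i|(t)\le\int_0^te^{(t-s)D\Delta}|b_j-b_i|\,ds$. Testing with $\phi^2\ln b_j$, where $\phi$ is a cut-off function, bounds $\nabla b_j$ in $L^2_{loc}$. We can now pass to the limit. ∎

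From now on $(n,b)$ is any solution. If $b\le M$ on $[0,T]$, then $e^{-MT}\le n\le1$ there. If $\rho\ge0$ is Lipschitz with compact support and $G'$ is locally Lipschitz, the chain rule gives
$$\frac{d}{dt}\int\rho\,G(b)=\int nb\left[\rho G'-\rho G''|\nabla b|^2-G'\nabla b\cdot\nabla\rho\right].\tag{2.1}$$
If $G''<0$, Young's inequality then yields
$$\frac{d}{dt}\int\rho\,G(b)\ge\int nb\left[\rho G'+\frac\rho2|G''||\nabla b|^2-\frac{G'^2}{2|G''|}\frac{|\nabla\rho|^2}{\rho}\right].\tag{2.2}$$
This also holds for $G(b)=\sqrt b$ and $G(b)=\ln(1+b^{1/4})$, with the integrand taken to be $0$ where $b=0$. To see this, apply it to $G(b+\epsilon)$ and use Fatou's lemma.

We shall often use that the equation for $b$ is invariant under $b\mapsto b/\omega$, $x\mapsto x/\sqrt\omega$.

**Definition 2.1** (Clock). Let $B$ be a ball and $I$ a compact interval. A $K$-clock on $B\times I$ is a couple of positive continuous functions $\underline n,\overline n$ on $I$ such that $\underline n(t)\le n(x,t)\le\overline n(t)$ on $B\times I$ and
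$$\int_J\underline n\ge\frac1K\Big(\int_J\overline n\Big)^2\qquad\text{for every interval }J\subset I\text{ with }\int_J\overline n\le1 .$$
We call $\int_J\overline n$ the duration of $J$.

The next lemma is a De Giorgi estimate that needs only a clock, rather than a lower bound for $n$.

**Lemma 2.2.** *Given $K$ and $\theta\in(0,1)$, there is $\mu_0=\mu_0(d,K,\theta)>0$ with the following property. Let $B_r(x_0)\times I$ have a $K$-clock, where $I=[t_0,t_1]$. Suppose that $b\le\omega$ on this cylinder, that $\beta:=\omega/r^2\ge1$, and that $b(\cdot,t_0)\le k$ on $B_r(x_0)$ for some $k\ge\theta\omega$. If*
$$\sup_{t\in I}|\{b(\cdot,t)>k\}\cap B_r(x_0)|\le\mu_0\beta^{-3d/2}|B_r|,$$
*then $b(x_0,\cdot)\le k+\theta\omega$ on $I$.*

*Proof.* Constants may depend on $K$ and $\theta$. After rescaling, $b\le1$ and $b_t=\beta\nabla\cdot(nb\nabla b)+nb$ in $B_1$. For a cut-off function $\phi$ and any truncation $w=(b-k')_+$,
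$$\frac12\frac d{dt}\int\phi^2w^2+\beta\int nb|\nabla(\phi w)|^2=\int nb\left(\beta w^2|\nabla\phi|^2+\phi^2w\right).\tag{2.3}$$
Let $k_j=k+\theta(1-2^{-j})$, $r_j=(1+2^{-j})/2$ and
$$Y_j=\sup_{t\in I}|\{b(\cdot,t)>k_j\}\cap B_{r_j}|/|B_1| .$$
We may assume $Y_j>0$ for all $j$. Let $y(t)=\int\phi_j^2(b-k_j)_+^2$, where $\phi_j$ is a cut-off between $B_{r_{j+1}}$ and $B_{r_j}$. By (2.3) and the Faber–Krahn inequality,
$$y'+c\,\underline n\,Y_j^{-2/d}y\le C\beta4^j\,\overline n\,Y_j,\qquad y\le CY_j,\qquad y(t_0)=0 .$$
Put $\delta=Y_j^{2/(3d)}$. Integrate over the interval of duration $\delta$ ending at $t$, or over $[t_0,t]$ if there is no such interval. In both cases
$$y(t)\le CY_j\exp\big(-cY_j^{-2/d}\delta^2\big)+C\beta4^j\delta Y_j\le C\beta4^j\delta Y_j .$$
Hence $Y_{j+1}\le C\beta16^jY_j^{1+2/(3d)}$. It follows that $Y_j\to0$ if $Y_0\le\mu_0\beta^{-3d/2}$ with $\mu_0$ small. ∎

**Lemma 2.3.** *There is $\delta_0=\delta_0(d,K)>0$ with the following property. Let $B_{4\sqrt\omega}(x_0)\times I$ have a $K$-clock for which $I=[t_0,t_1]$ has duration at most $\delta_0$. If $b\le\omega$ on this cylinder and $b(\cdot,t_0)=0$ on $B_{4\sqrt\omega}(x_0)$, then $b(x_0,\cdot)=0$ on $I$.*

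*Proof.* By scaling, let $\omega=1$. For $x\in B_2(x_0)$, identity (2.3) with $w=b$ and $\beta=1$ gives $\int_{B_1(x)}b^2\le C\delta_0$ on $I$. If $\delta_0$ is small, Lemma 2.2 with $k=\theta=1/8$ shows that $b\le1/4$ on $B_2(x_0)\times I$. So the hypotheses hold with $\omega/4$ in place of $\omega$, and we iterate. ∎

**Remark 2.4.** If $b\le M$ on $[0,T]$, the constants $e^{-MT}$ and $1$ form a clock. Hence $R(T)<\infty$ by Lemma 2.3, and (2.1)–(2.2) extend to weights $\rho$ without compact support. Taking $\rho=1$ and $G(b)=b^p$, first with $p\to\infty$ and then with $p=1$, we obtain
$$b(x,t)\le e^t,\qquad \int b(t)-\int b_0=\int_0^t\!\!\int nb=\int u(t).\tag{2.4}$$

The diffusivity and the reaction term of $b$ coincide. This gives a monotonicity formula, which says that on average an occupied region stays occupied.

**Lemma 2.5.** *If $\rho>0$ and $|\nabla\rho|\le\rho/r$, then*
$$\frac d{dt}\int\rho\,\big(1-e^{-b/r^2}\big)\ge\frac1{2r^2}\int\rho\,nb\,e^{-b/r^2}\ge0 .$$

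*Proof.* Use (2.2) with $G=1-e^{-b/r^2}$, for which $G'^2/|G''|=r^2G'$. ∎

For $D>0$, Harnack inequalities provide clocks uniformly in time. Part (iii) below is of the type introduced by Wang [13]. We set $(n,b)=(1,0)$ for $t<0$.

**Lemma 2.6.** *Let $D>0$ and $M\ge1$, and suppose $b\le M$ for $t\le T$. Put $\ell=\sqrt{D/M}$. For each $L\ge1$ there is $C=C(d,L)$ such that, whenever $|x-y|\le2L\ell$ and $s,t\le T$:*

*(i) $n(y,s)+\ell|\nabla n(y,s)|\le Cn(x,t)$ if $1\le M(t-s)\le2$;*

*(ii) $n(x,s)\le Cn(x,t)$ if $0\le M(t-s)\le2$;*

*(iii) $n(y,s)+\ell|\nabla n(y,s)|\le Cn(x,t)^{3/4}$ if $M|t-s|\le2$.*

*Moreover, every cylinder $B_{L\ell}(x)\times[0,T]$ has a $K$-clock with $K=K(d,L)$ and $\overline n\le1$.*

*Proof.* For (i)–(iii), rescale so that $n_t=\Delta n-Vn$ with $0\le V\le1$. Let $P_\tau=e^{\tau\Delta}$, with kernel $\Gamma_\tau$. By comparison,
$$e^{-\tau}P_\tau n(t-\tau)\le n(t)\le P_\tau n(t-\tau).\tag{2.5}$$
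We have $\Gamma_\tau\le C\Gamma_{\tau'}$ for $\tau\le\tau'\le3\tau$. Thus $n(s)\le P_1n(s-1)\le CP_{t-s+1}n(s-1)\le Cn(t)$, which is (ii).

Since $|\nabla\Gamma_\tau|\le C\tau^{-1/2}\Gamma_{2\tau}$, Duhamel's formula on $[s-\frac12,s]$ and (2.5) give
$$n(s)+|\nabla n(s)|\le CP_1n(s-\tfrac12).\tag{2.6}$$
Now (i) follows from (2.5), because $\Gamma_1(y-\cdot)\le C\Gamma_\tau(x-\cdot)$ for $\tau\in[\frac32,\frac52]$.

For (iii), the right side of (2.6) is at most $CP_\tau n(t-8)$, with $\tau=s-t+\frac{17}2\in[\frac{13}2,\frac{21}2]$. By Hölder's inequality and $n\le1$,
$$P_\tau n(t-8)(y)\le\big(P_8n(t-8)(x)\big)^{3/4}\Big(\int\frac{\Gamma_\tau(y-\cdot)^4}{\Gamma_8(x-\cdot)^3}\Big)^{1/4}.$$
The last integral is bounded because $4/\tau\ge8/21>3/8$. We conclude by (2.5).

Finally, return to the original variables, and let $\underline n,\overline n$ be the infimum and supremum of $n$ over the ball. Then $\overline n(s)\le C\underline n(s+1/M)$ by (i), and $\overline n\le C\underline n^{1/2}$ by (iii). Given $J$, use the second bound within distance $1/M\le1$ of its right endpoint and the first bound elsewhere. This gives $\int_J\overline n\le C\int_J\underline n+C(\int_J\underline n)^{1/2}$, which implies the condition in Definition 2.1. ∎

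## 3 A uniform bound for the bacterial density

**Theorem 3.1.** *There is $A=A(d)\ge4$ such that, for every $D>0$,*
$$b\le M:=A\big(\sqrt D+1/D\big)\qquad\text{in }\mathbb R^d\times[0,\infty).$$

*Proof.* Put $\kappa=M/D$ and $\Lambda=M^2/D$. Then $M\ge A$, $\kappa\le M^2$ and $A^2\le\Lambda\le M^3$. Constants in this proof do not depend on $A$.

Suppose that $b$ first reaches the value $M$ at $(x_0,T)$. Measure space in units of $\ell=\sqrt{D/M}$ and time in units of $1/M$, and set $V=b/M$. For $t\le T$,
$$n_t=\Delta n-Vn,\qquad V_t=\kappa\nabla\cdot(nV\nabla V)+M^{-1}nV,\qquad0\le V\le1,\qquad V(0)\le\tfrac14 .$$
Let $\rho=e^{-|x-x_0|/\sqrt\Lambda}$, so that $\kappa|\nabla\rho|^2\le\rho^2/M$. Double integrals are over $\mathbb R^d\times(-\infty,T]$. We shall show that
$$m(k):=\iint_{\{V>k\}}\rho n$$
decays exponentially in $k$. The mechanism is that nutrient cannot persist where $V$ is large.

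*Step 1. Energy estimates.* Lemma 2.5 with $r^2=M$, written in the new variables, gives
$$m(1/4)\le CM\Lambda^{d/2}.\tag{3.1}$$
For $k\ge1/4$, testing with $\rho(V-k)_+$ gives
$$\sup_t\int\rho(V-k)_+^2+\kappa\iint_{\{V>k\}}\rho n|\nabla V|^2\le\frac CM\iint\rho n(V-k)_+=\frac CM\int_k^\infty m .\tag{3.2}$$
Let $h=\Lambda^{-1/10}$ and $\eta=1/(Mh)$. Let $X=\sup_{k\ge1/4}2^{k/h}m(k)$, which is finite. Fix $k\ge1/4$ and put $\mu=2^{-k/h}X$. Then $m(k)\le\mu$ and $\int_k^\infty m\le Ch\mu$.

Let $\zeta=\Theta((V-k)/h)$, where $\Theta$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $\zeta=0$ for $t\le0$, and
$$\zeta_t=\kappa\nabla\cdot(nV\nabla\zeta)+F,\qquad F=nV\big(\eta\Theta'-\kappa h^{-2}\Theta''|\nabla V|^2\big).\tag{3.3}$$
By (3.2),
$$\sup_t\int\rho\zeta^2+\kappa\iint\rho n|\nabla\zeta|^2+\iint\rho|F|\le C\eta\mu .\tag{3.4}$$

*Step 2. Time translates.* For $\sigma\in(0,2]$ let $\delta_\sigma(t)=\zeta(t)-\zeta(t-\sigma)$. We claim that
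$$\iint\rho n\,\delta_\sigma^2\le C\eta_1\mu,\qquad\eta_1:=(1+\kappa)^{1/3}\eta .\tag{3.5}$$
We use a weighted version of the argument of Alt and Luckhaus [1]. Let $\nu=(1+\kappa)^{-2}$ and $\psi=\min\{1,n/\nu\}\ge n$. For fixed $t$, test (3.3) on $(t-\sigma,t)$ with $\rho\psi(t)\delta_\sigma(t)$. With $\psi$ and $\delta_\sigma$ evaluated at $t$, we get
$$\int\rho\psi\delta_\sigma^2\le\int_{t-\sigma}^t\!\int\Big[\rho|F(s)|+\kappa n(s)|\nabla\zeta(s)|\big(\rho\psi|\nabla\delta_\sigma|+|\delta_\sigma||\nabla(\rho\psi)|\big)\Big]ds .\tag{3.6}$$
Lemma 2.6 gives $n(s)\le Cn(t)$, $n(t-\sigma)\ge cn(t)^{4/3}$ and $|\nabla n|^2\le Cn^{3/2}$. Hence, for $t'\in\{t,t-\sigma\}$,
$$n(s)\psi\le C\psi\,n(t)^{-1/6}\sqrt{n(s)n(t')}\le C(1+\kappa)^{1/3}\sqrt{n(s)n(t')} .$$
By the Cauchy–Schwarz inequality and (3.4), the term of (3.6) containing $\nabla\delta_\sigma$ therefore has integral in $t$ at most $C\eta_1\mu$.

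Next, $\nabla\psi=0$ a.e. where $n\ge\nu$, so
$$\kappa n(s)\frac{|\nabla(\rho\psi)|^2}{\rho\psi}\le C\rho\big(M^{-1}+\kappa\nu^{1/2}\big)\le C\rho .$$
The last term in the integrand of (3.6) is thus at most $\frac14\rho\psi\delta_\sigma^2+C\kappa\rho n(s)|\nabla\zeta(s)|^2$. We absorb the first part on the left, integrate in $t$ and use (3.4). This proves (3.5).

*Step 3. If $A$ is large, then $m(k+h)\le\mu/4$.* We have $m(k+h)\le4\iint\rho Vn\zeta^2$. By (3.4), the times in $[T-2,T]$ contribute at most $C\eta\mu$. Write each earlier time as $t-\sigma$ and average over $\sigma\in[1,2]$. Using $\zeta(t-\sigma)^2\le2\zeta(t)^2+2\delta_\sigma(t)^2$, Lemma 2.6 (ii) and (3.5), we find
$$m(k+h)\le C\eta_1\mu+8\iint\rho\,\zeta(t)^2\int_1^2(Vn)(t-\sigma)\,d\sigma .$$
The equation for $n$ gives
$$\int_1^2(Vn)(t-\sigma)\,d\sigma=n(t-2)-n(t-1)+\Delta\int_1^2n(t-\sigma)\,d\sigma .$$
Note that $\iint\rho n\zeta^2\le\mu$. A shift of time, Lemma 2.6 (ii) and (3.5) yield
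$$\iint\rho\zeta(t)^2\big(n(t-2)-n(t-1)\big)\le\iint\rho\,n(t-2)\big(\zeta(t)^2-\zeta(t-1)^2\big)\le C\iint\rho n\zeta|\delta_1|\le C\eta_1^{1/2}\mu .$$
In the Laplacian term we integrate by parts. Since $|\nabla n(t-\sigma)|\le Cn(t)$ by Lemma 2.6 (i), this term contributes at most
$$C\iint\rho n\big(\Lambda^{-1/2}\zeta^2+\zeta|\nabla\zeta|\big)\le C\big(\Lambda^{-1/2}+(\eta/\kappa)^{1/2}\big)\mu .$$
Finally, $\eta/\kappa=\Lambda^{-9/10}$ and $\eta_1\le2M^{-1/3}\Lambda^{1/10}\le2\Lambda^{-1/90}$. As $\Lambda\ge A^2$, the claim follows.

*Step 4. Conclusion.* Step 3 says that $2^{k/h}m(k)\le X/2$ for $k\ge1/4+h$. Hence $X\le2^{1+1/(4h)}m(1/4)$, and so $m(1/2)\le2^{1-1/(4h)}m(1/4)$. By (3.1) and (3.2),
$$\sup_t|\{V(\cdot,t)>3/4\}\cap B_1(x_0)|\le C\Lambda^{d/2}\,2^{-\Lambda^{1/10}/4}.$$
Return to the original variables, and apply Lemma 2.2 with the clock of Lemma 2.6 and with $r=\ell$, $\omega=M$, $k=3M/4$, $\theta=1/8$. Here $\beta=\Lambda$, so the smallness condition holds if $A$ is large. We get $b(x_0,T)\le7M/8$, a contradiction. ∎

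**Corollary 3.2.** *If $D>0$, then $\limsup_{t\to\infty}R(t)/t<\infty$.*

*Proof.* By Lemma 2.6, balls of radius $4\sqrt M$ have $K$-clocks with $K=K(d,D)$ and $\overline n\le1$. Lemma 2.3 gives $R(t+\delta_0)\le R(t)+4\sqrt M$. ∎

## 4 Diffusion-limited spreading

In this section $D\ge1$ and $M$ is as in Theorem 3.1. Thus $A\sqrt D\le M\le2A\sqrt D$ and $A\ell\le\sqrt M\le2A\ell$. So Lemma 2.6 applies at the scale $\sqrt M$, with constants independent of $D$.

### 4.1 The minimal density of the colony

**Proposition 4.1.** *There are $c,L>0$, depending only on $d$, with the following property. If $x_0\in\Omega(T)$ and $|x_0|>R_1:=R_0+2\sqrt M$, then for every $t\ge T$*
$$\frac1{|B_{L\sqrt M}|}\int_{B_{L\sqrt M}(x_0)}b(x,t)\,dx\ge cM\qquad\text{and}\qquad u(x_0,t+1)\ge c .\tag{4.1}$$

*Proof.* By continuity, and after decreasing $T$, we may assume $b(x_0,T)>0$. In Steps 1–3 we rescale $b$ and $x$ so that $b\le1$. Then $b_0=0$ on $B_2(x_0)$, and $B_2(x_0)\times[0,T]$ has a $K$-clock with $K=K(d)$. Let $\tau(t)=\int_0^t\overline n$.

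*Step 1. There is an integer $N=N(d)$ with the following property. Let $B_{N\sqrt\omega}(x)\subset B_2(x_0)$ and $\tau_1\le\tau(T)$. If $b\le\omega$ on $B_{N\sqrt\omega}(x)$ while $\tau\le\tau_1$, then $b(x,\cdot)\le\omega/4$ while $\tau\le\tau_1-N$.*

By scaling, let $\omega=1$. Put $\phi(y)=(1-|y-x|/N)_+$ with $N\ge2$, and $S(t)=\int\phi^{d+2}\sqrt b$. Suppose the conclusion fails. Then Lemma 2.2 with $k=\theta=1/8$ gives a time with $\tau\le\tau_1-N$ at which $S\ge c_1$, where $c_1=c_1(d)>0$. By (2.2) and Young's inequality,
$$S'\ge\frac12\int n\sqrt b\,\big(\phi^{d+2}-CN^{-2}\phi^d\big)\ge\frac14\,\underline n\,S-CN^{-2}\,\overline n .$$
After an interval of duration $1$, a value $S$ has therefore become at least $e^{1/(4K)}S-CN^{-2}$. If $N$ is large and $S\ge c_1$, this is at least $(1+\frac1{8K})S$. After $N$ such intervals we get $c_1(1+\frac1{8K})^N\le S\le|B_N|$, which is false for large $N$.

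*Step 2. There is $\varepsilon_0=\varepsilon_0(d)>0$ such that $b>\varepsilon_0$ somewhere in $B_1(x_0)\times[0,T]$.*

Suppose $b\le\varepsilon_0$ on this cylinder, where $2N\sqrt{\varepsilon_0}\le1/2$. Applying Step 1 repeatedly, we find that for all $j\ge0$
$$b\le4^{-j}\varepsilon_0\quad\text{on }B_{1/2}(x_0)\quad\text{while }\tau\le\tau(T)-jN .$$
At time $0$, $b$ vanishes on $B_{1/2}(x_0)$. We follow the radius of a concentric ball on which $b$ vanishes. By Lemma 2.3, it decreases by at most $4\cdot2^{-j}\sqrt{\varepsilon_0}\,\lceil N/\delta_0\rceil$ while $\tau(T)-(j+1)N\le\tau\le\tau(T)-jN$. The total decrease is at most $8\sqrt{\varepsilon_0}\lceil N/\delta_0\rceil$, which is less than $1/2$ for small $\varepsilon_0$. Then $b(x_0,T)=0$, a contradiction.

*Step 3. The first inequality.* Apply Lemma 2.2 at the point found in Step 2, with $\omega=r=1$ and $k=\theta=\varepsilon_0/2$. It gives a time in $[0,T]$ at which $|\{b>\varepsilon_0/2\}\cap B_2(x_0)|\ge c$. By Lemma 2.5,
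$$\int e^{-|x-x_0|}\,b(x,t)\,dx\ge\int e^{-|x-x_0|}\big(1-e^{-b(x,t)}\big)dx\ge c\qquad\text{for all }t\ge T .$$
Since $b\le1$, the part of the first integral outside $B_L(x_0)$ is at most $c/2$ for a suitable $L=L(d)$. This proves the first inequality.

*Step 4. The second inequality.* In the original variables, Duhamel's formula gives
$$u(x_0,t+1)\ge\int_{1/M}^{2/M}\big[e^{\sigma D\Delta}(nb)(t+1-\sigma)\big](x_0)\,d\sigma .$$
On $B_{L\sqrt M}(x_0)$ the heat kernel in this integral is at least $cM^{-d/2}$, and $n\ge c\,n(x_0,t+1)^{4/3}$ by Lemma 2.6 (iii). By Step 3, $u\ge c(1-u)^{4/3}$ at $(x_0,t+1)$, and the claim follows. ∎

### 4.2 Volume and radius of the colony

*Proof of Theorem 1.1 (ii).* The density bounds follow from Theorem 3.1 and Proposition 4.1, after renaming $L$. To prove (1.3), let $t$ be so large that $Dt\ge M$, and let $r\ge\sqrt{Dt}$. The weight $\rho=\exp\big(-\sqrt{1+|x-z|^2/r^2}\big)$ satisfies $|\nabla\rho|\le\rho/r$ and $|\Delta\rho|\le C\rho/r^2$. The equation for $n$ gives
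$$\int_0^t\!\!\int\rho\,nb=\int\rho\,u(t)-D\int_0^t\!\!\int u\,\Delta\rho\le Cr^d .$$
By (2.1),
$$\frac d{dt}\int\rho b^2\le\int\rho\,nb\Big(2b+\frac{b^2}{2r^2}\Big)\le3M\int\rho\,nb .$$
Hence $\int\rho\,b(t)^2\le\int b_0^2+CMr^d$.

By (4.1), the mean of $b(t)^2$ over $B_{L\sqrt M}(x_0)$ is at least $cM^2$ for every $x_0\in\Omega(t)$ with $|x_0|>R_1$. Integrate this over all such $x_0$ in $B_r(z)$. Since $\rho\ge c$ on $B_{(L+1)r}(z)$, Fubini's theorem yields
$$|\Omega(t)\cap B_r(z)|\le|B_{R_1}|+\frac C{M^2}\int b_0^2+\frac CM\,r^d .$$
For large $t$ the last term dominates, which proves (1.3). ∎

*Proof of Theorem 1.1 (iii).* Choose $D_+\ge1$ so that the factor $C/\sqrt D$ in (1.3) is less than $1$ for $D\ge D_+$.

*Step 1. $R(t)\to\infty$.* Otherwise $\Omega(t)$ stays in a fixed ball $B$. By Theorem 3.1 and (2.4), $nb$ is then integrable over $\mathbb R^d\times(0,\infty)$. Duhamel's formula and dominated convergence give $\int_Bu(t)\to0$. Thus $\int nb\ge\int b-M\int_Bu\ge\frac12\int b_0$ for large $t$, a contradiction.

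*Step 2. The upper bound.* In the radial case, $\Omega(t)$ contains $\{R_0\le|x|\le R(t)\}$. Otherwise $b$ would vanish up to time $t$ near a sphere of radius in $[R_0,R(t))$. By (2.1), the mass $y$ outside that sphere would satisfy $y'\le y$ and $y(0)=0$. It would therefore vanish, contradicting the definition of $R(t)$. For $d=1$ the same argument applies on a half-line where $R(t)$ is attained.

So, for large $t$, the set $\Omega(t)\cap\{|x|>R_1\}$ contains a ball of radius $R(t)/4$. Apply (1.3) to the concentric ball of radius $\sqrt{Dt}$. It shows first that $R(t)/4<\sqrt{Dt}$, and then that
$$R(t)\le CD^{-1/(2d)}\sqrt{Dt}.$$
For $d=1$ this reads $R(t)\le C\sqrt t$.

*Step 3. The lower bound.* Let $W$ solve $W_s=\Delta W$ outside $B_1$, with boundary value $1$ and initial value $0$. Let $w(s)=\int_{|x|>1}W(x,s)\,dx$. As $s\to\infty$, $W$ increases to $\min\{1,|x|^{2-d}\}$, so $w(s)\to\infty$. For $d=1$ we have $w(s)=c\sqrt s$.

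The function $u$ is a nonnegative supersolution of $u_t=D\Delta u$. By (4.1), $u\ge c$ on the ball of Step 2 from time $t+1$ on. Comparison and (2.4) give, for large $t$ and all $s>0$,
$$M|B_1|\,R(t+1+s)^d\ge\int u(t+1+s)\ge c\,R(t)^d\,w\Big(\frac{16Ds}{R(t)^2}\Big).$$
For $d=1$ this gives $R(t+1+s)\ge c\sqrt{Ds}/M\ge c\sqrt s$, and we let $s\to\infty$.

In general, it gives $a=a(d,D)$ such that $R(t+aR(t)^2)\ge2R(t)$ for all $t\ge t_0$, with $t_0$ large. Define $t_{j+1}=t_j+aR(t_j)^2$. Then $t_j\to\infty$, and summing a geometric series gives $t_{j+1}-t_0\le2aR(t_j)^2$. Hence $R(t)^2\ge(t-t_0)/(2a)$ for all $t\ge t_0$. ∎

## 5 Linear spreading

In this section $0\le D\le1$. Given $z\in\mathbb R^d$, we use the weight
$$\rho(x)=\exp\Big(-\tfrac12\sqrt{1+|x-z|^2}\Big),\qquad|\nabla\rho|\le\frac\rho2,\qquad|\Delta\rho|\le C\rho .$$
Note that $e^{-|x|/2}\le\rho(x)/\rho(0)\le e^{|x|/2}$. We write $C_0$ for constants that may depend on the solution, but not on $z$ or $t$.

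### 5.1 The case of a non-diffusing nutrient

For $D=0$, the following estimate takes the place of Theorem 3.1.

**Lemma 5.1.** *If $D=0$, then $\int\rho\,b(T)\le C\int\rho\,u(T)+C_0\rho(0)$ for all $T\ge0$.*

*Proof.* Let $p=b^2/2$, and let $t_0\in(0,1)$ be a Lebesgue point of $t\mapsto\nabla p(t)\in L^2$. We may assume $T>t_0$. Double integrals are over $\mathbb R^d\times(t_0,T)$.

Write $[f]_h(t)=h^{-1}\int_t^{t+h}f$ and $\tilde b=(b(t)+b(t+h))/2$. Test the time-averaged equation for $b$ with $\rho\,\partial_t[p]_h=\rho\tilde b\,\partial_t[b]_h$. Young's inequality gives
$$\frac12\iint\rho\tilde b\,(\partial_t[b]_h)^2+\iint\rho\,[n\nabla p]_h\cdot\partial_t[\nabla p]_h\le\iint\rho\tilde b\Big([nb]_h^2+\frac14\big|[n\nabla p]_h\big|^2\Big).\tag{5.1}$$
On bounded time intervals $n_t=-nb$ is bounded. So replacing $[n\nabla p]_h$ by $n[\nabla p]_h$ on the left causes an error of order $\|\nabla p(\cdot+h)-\nabla p\|_{L^2}$, which tends to $0$. After this replacement, an integration by parts in $t$ bounds the second term from below by
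$$\frac12\iint\rho\,nb\,\big|[\nabla p]_h\big|^2-\frac12\int\rho\,\big|[\nabla p]_h(t_0)\big|^2 .$$
As $h\to0$, the first of these integrals absorbs the gradient term on the right of (5.1). The function $q=b^{3/2}$ satisfies $|\partial_t[q]_h|\le\frac32\tilde b^{1/2}|\partial_t[b]_h|$. We conclude that $q_t\in L^2$ and
$$\iint\rho\,q_t^2\le C\iint\rho\,nb^3+C_0\rho(0).$$

Now $nb^5=-n_tq^{8/3}$, so another integration by parts gives
$$\iint\rho\,nb^5\le C_0\rho(0)+\frac83\iint\rho\,nb^{5/2}|q_t| .$$
Combining the last two estimates with Young's inequality, we obtain
$$\iint\rho\,nb^5\le C\iint\rho\,nb+C_0\rho(0).$$
Finally, (2.1) with $G=b$ and then with $G=b^2$ yields
$$\int\rho\,b(T)\le C_0\rho(0)+C\iint\rho\,nb\,(1+|\nabla b|^2)\le C_0\rho(0)+C\iint\rho\,n(b+b^5).$$
Since $\iint\rho\,nb\le\int\rho\,u(T)$, the lemma follows. ∎

**Corollary 5.2.** *If $D=0$, then $\limsup_{t\to\infty}R(t)/t<\infty$.*

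*Proof.* Since $\frac d{dt}\int\rho u\le\int\rho b$, Lemma 5.1 and Gronwall's lemma give
$$\int_{B_1(z)}b(t)\le C_0e^{CT-|z|/2}\qquad\text{for }t\le T.\tag{5.2}$$
Let $T$ be large and $r=e^{-3T}$. Let $I=[t_0,t_1]\subset[0,T]$ have length at most $e^{-T}$. Suppose that $R(t_0)\le a$ for some $a\ge C_1T$, where $C_1=C_1(d)$ is large. As $b\le e^T$, we have $e^{-1}\le n\le1$ on $\{|x|>a\}\times I$. This provides a clock.

Suppose that $b\le\omega$ on $\{|x|>a'\}\times I$, where $a'\ge a$ and $r^2\le\omega\le e^T$. Apply Lemma 2.2 on balls of radius $r$, with $k=\omega/4$, $\theta=1/4$ and $\beta\le e^{7T}$. Its smallness condition follows from (5.2) if $C_1$ and $T$ are large. Hence $b\le\omega/2$ on $\{|x|>a'+r\}\times I$.

Starting from $\omega=e^T$, we reach $b\le r^2$ in at most $11T$ steps. Lemma 2.3 then gives $R(t_1)\le a+(11T+4)r$. Covering $[0,T]$ by $\lceil Te^T\rceil$ such intervals, we get $R(T)\le C_1T+1$. ∎

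### 5.2 Invasion at a positive speed

Let
$$H(b)=\ln(1+b^{1/4}),\qquad\chi=\frac{b^{1/4}}{1+b^{1/4}}=4bH'(b).$$
There is $Q\ge1$, independent of $z$ and $t$, such that
$$\int\rho H(b)\le Q\int\rho\,(u+\chi).\tag{5.3}$$
For $0<D\le1$, Theorem 3.1 allows $Q=C\ln(2+1/D)$. For $D=0$, we use $H\le C(\chi+b)$, Lemma 5.1, and the bound $\rho(0)\le C_0\int\rho(1-e^{-b})\le C_0\int\rho\chi$, which follows from Lemma 2.5.

**Proposition 5.3.** *There is $c_1=c_1(d)>0$ with the following property. Let $\varepsilon\in(0,1)$, $r=c_1(\varepsilon/Q)^3$ and $\gamma=r^4$. If $D\le r^6$, then for all $z$*
$$\int_{B_1(z)}e^{-b(x,t)/r^2}dx\le\varepsilon|B_1|\qquad\text{whenever }t\ge\frac{|z|}{4\gamma}+C_0 .$$

*Proof.* The constants $c,C$ below do not depend on $c_1$, which is chosen small. Put $v=e^{-b/r^2}$ and
$$E(t)=\int\rho H(b(t))+\int_0^t\!\!\int\rho\,nb,\qquad\Phi=n\Big(\chi+b+\frac\chi b|\nabla b|^2\Big).$$
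We have $b|H''|\ge\frac34H'$, and hence $H'^2/|H''|\le\frac13$. So (2.2) gives
$$E'\ge c\int\rho\,\Phi .\tag{5.4}$$
Suppose that, for all $t$ in some interval $[0,T]$,
$$\gamma\int_0^tE\le E(t)\qquad\text{and}\qquad\int_{B_1(z)}v(t)\ge\frac\varepsilon2|B_1| .\tag{5.5}$$
Steps 1–3 concern this interval, and double integrals are over $\mathbb R^d\times(0,t)$.

*Step 1. Gradient estimates for the nutrient.* The function $g=\nabla n$ solves $g_t=D\Delta g-bg-n\nabla b$ with $g(0)=0$, and the source term is in $L^2$. The inequalities of Kato and Young give
$$(\partial_t-D\Delta)|g|+b|g|\le n|\nabla b|,\qquad(\partial_t-D\Delta)|g|^{3/2}\le n\,b^{-1/2}|\nabla b|^{3/2}.$$
Both right sides are at most $C\Phi$. Indeed,
$$|\nabla b|=\Big(\frac\chi b|\nabla b|^2\Big)^{1/2}\Big(\frac b\chi\Big)^{1/2},\qquad b^{-1/2}|\nabla b|^{3/2}=\Big(\frac\chi b|\nabla b|^2\Big)^{3/4}\Big(\frac b{\chi^3}\Big)^{1/4},$$
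and $b/\chi\le b/\chi^3\le C(\chi+b)$. Also $(\partial_t-D\Delta)u=nb\le\Phi$. By (5.4), the quantity $J=\int\rho\,(u+|g|+|g|^{3/2})$ therefore satisfies
$$J(t)+\iint\rho\,b|g|\le CE(t)+CD\int_0^tJ .$$
By (5.5) and $D/\gamma\le r^2$, the last term is at most $Cr^2E(t)\sup_{[0,T]}(J/E)$. This supremum is finite, and $r$ is small. Hence
$$J\le CE,\qquad D\int_0^tJ\le Cr^2E,\qquad\iint|\nabla(\rho\,nb)|\le CE .\tag{5.6}$$
In particular $\iint\rho\,nb\le\int\rho u+Cr^2E$. Together with (5.3) and $\chi\le u+n\chi$, this gives
$$E\le CQ\int\rho\,(u+n\chi)\le CQ .\tag{5.7}$$

*Step 2. Little nutrient is missing where $b$ is small.* We claim that
$$\int\rho\,uv\le CrE .\tag{5.8}$$
Let $v_r$ be the convolution of $v$ with the probability density proportional to $e^{-|x|/r}$. Then $0\le v_r\le1$ and $|\nabla v_r|\le1/r$. By Lemma 2.5, $v_r(x,\cdot)$ is nonincreasing for every $x$. Moreover,
$$\Big|\int f\,(v-v_r)\Big|\le Cr\int|\nabla f|\qquad\text{for }f\in W^{1,1}(\mathbb R^d).\tag{5.9}$$
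Multiply the identity $u(t)=\int_0^tnb+D\Delta\int_0^tu$ by $\rho v_r(t)$ and integrate. The monotonicity of $v_r$, together with (5.6) and (5.9), gives
$$\int\rho\,u(t)v_r(t)\le\iint\rho\,nb\,v_r+\frac{CD}r\int_0^tJ\le\iint\rho\,nb\,v+CrE .$$
Since $1-v\le\min\{1,b/r^2\}\le Cr^{-1/2}H(b)$, Lemma 2.5 also gives
$$\iint\rho\,nb\,v\le2r^2\int\rho\,(1-v(t))\le Cr^{3/2}E .$$
One more application of (5.9), with $f=\rho u$, proves (5.8).

*Step 3. We have $\int\rho\,\Phi\ge cr^3E$.* If $\int\rho\,n\chi\ge\int\rho u$, this follows from (5.7). Otherwise (5.7) gives $\int\rho u\ge cE/Q$. By (5.5), (5.7) and (5.8),
$$\int_{B_1(z)}n\ge\int_{B_1(z)}(v-uv)\ge\frac\varepsilon2|B_1|-CrQ\ge\frac\varepsilon4|B_1| ,$$
so $\int\rho n\ge c\varepsilon$.

We now use the gradient bound to show that the transition layer of $n$ cannot be thin, in the spirit of the bulk burning rate estimates of [4]. Let $Z=\int\rho\,nu$ and $f=\min\{1,(2u-\frac12)_+\}$. Then $|f-u|\le Cnu$ and $|\nabla f|\le C|g|(nu)^{1/3}$. Since $\rho$ is log-concave, it satisfies the $L^1$ Poincaré inequality [2, 5]
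$$\int\!\!\int|f(x)-f(y)|\,\rho(x)\rho(y)\,dx\,dy\le C\int\rho|\nabla f| .$$
Integrate the inequality $u(x)n(y)\le|u(x)-u(y)|+u(y)n(y)$ against $\rho(x)\rho(y)$. Using Hölder's inequality and $Z\le J\le CE$, we obtain
$$\frac{c\varepsilon}QE\le\int\rho u\int\rho n\le CZ+CJ^{2/3}Z^{1/3}\le CE^{2/3}Z^{1/3}.$$
Thus $Z\ge c(\varepsilon/Q)^3E=(c/c_1)\,rE$. On the other hand $1\le v+b/r^2$, so (5.8) gives
$$Z\le CrE+r^{-2}\int\rho\,nb .$$
If $c_1$ is small, it follows that $\int\rho\,\Phi\ge\int\rho\,nb\ge r^3E$.

*Step 4. Conclusion.* Since $r$ is small, Step 3 and (5.4) give $E(t)\ge E(0)+2\gamma\int_0^tE$ on $[0,T]$. So the first inequality in (5.5) is strict, and by continuity it holds for as long as the second one does. During that time, by (5.7),
$$C_0^{-1}e^{-|z|/2}e^{2\gamma t}\le E(0)e^{2\gamma t}\le E(t)\le CQ .$$
Hence the second inequality in (5.5) fails at some time $t_z\le|z|/(4\gamma)+C_0$. Apply Lemma 2.5 with the weight $\tilde\rho=\exp(-\operatorname{dist}(x,B_1(z))/r)$. For all $t\ge t_z$ it gives
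$$\int_{B_1(z)}v(t)\le\int\tilde\rho\,v(t_z)\le\frac\varepsilon2|B_1|+Cr\le\varepsilon|B_1| .\qquad∎$$

*End of the proof of Theorem 1.1.* Existence is Proposition 2.1. The linear upper bound for $R(t)$ is given by Corollaries 3.2 and 5.2. Parts (ii) and (iii) were proved in Section 4.2.

For (i), the condition $D\le r^6$ of Proposition 5.3 is trivial if $D=0$. For $0<D\le1$ it reads
$$D\le c\Big(\frac{\varepsilon}{\ln(2+1/D)}\Big)^{18},$$
which holds for all $D\le D_\varepsilon$ with a suitable $D_\varepsilon>0$. If $|z|\le\gamma t$ and $t\ge2C_0$, the proposition applies. Since $e^{-b/r^2}=1$ where $b=0$, this proves (i). ∎
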